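\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Semisimplicity in positive characteristic]{On the semisimplicity of quantum cohomology of $G/B$ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the characteristics in which the small quantum cohomology of a complete flag variety of arbitrary Lie type is generically semisimple. Kostant's theorem over $\mathbb{C}$ holds in characteristic $p$ if and only if $p$ is odd and the integral cohomology of the adjoint group has no $p$-torsion. For every other prime, all points of the quantum spectrum have multiplicity divisible by $p$, whatever the quantum parameters.
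\end{abstract}

\maketitle

\section{Introduction}

The small quantum cohomology ring of the complex projective space $\PP^{r-1}$ is $\ZZ[x,q]/(x^r-q)$. Take coefficients in an algebraically closed field $\kk$ and give $q$ a nonzero value. In characteristic zero the resulting algebra is semisimple, that is, a product of copies of $\kk$. In characteristic $p$ it is semisimple exactly when $p\nmid r$.

Now let $G$ be a simply connected complex simple group, with Borel subgroup $B$ and Weyl group $W$. The ring $QH^*(G/B;\kk)$ is free of rank $|W|$ over $\kk[q_1,\dots,q_n]$. It is called \emph{generically semisimple} if its specialization at a general point of $\kk^n$ is semisimple. Kostant \cite{Kostant} proved this property for $\kk=\mathbb{C}$, in his study of the Toda lattice. In other words, the discriminant
\[
\delta_G:=\det\big(\operatorname{tr}(\sigma^u\star\sigma^v)\big)_{u,v\in W}\in\ZZ[q_1,\dots,q_n]
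\]
of the Schubert basis is nonzero. The property therefore holds in characteristic $p$ unless $p$ divides every coefficient of $\delta_G$, and the problem is to find these primes.

Semisimplicity is a standard hypothesis in Hamiltonian dynamics \cite{EP,Shelukhin}, and the decomposition of quantum cohomology in positive characteristic enters the study of Fukaya categories \cite{EL}. Over $\mathbb{C}$, semisimplicity has been studied for (co)minuscule and adjoint varieties \cite{CMP3,CP,CMPS}, and recently for the big quantum cohomology of flag varieties \cite{LLYZ}. For Grassmannians, the answer in characteristic $p$ can be read off from the presentation in \cite{ST}. We are not aware of an earlier determination of the primes for complete flag varieties. Our main result gives them in all Lie types.

\medskip
\noindent\textbf{Theorem \ref{thmmain}.} {\itshape Let $\kk$ be an algebraically closed field of characteristic $p>0$. Then $QH^*(G/B;\kk)$ is generically semisimple if and only if $p$ is not listed for $G$ in the following table.}
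\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type of $G$ & $A_{r-1}$ & $B_n,\ C_n,\ D_n,\ G_2$ & $F_4,\ E_6,\ E_7$ & $E_8$\\ \hline
excluded primes & divisors of $2r$ & $2$ & $2,3$ & $2,3,5$\\ \hline
\end{tabular}
\end{center}
{\itshape If $p$ is excluded, then every local factor of every specialization of $QH^*(G/B;\kk)$ has dimension divisible by $p$.}
\medskip

\noindent By \cite{Borel61}, the excluded primes are $2$ and the primes $p$ for which the integral cohomology of the adjoint group of $G$ has $p$-torsion. For instance, the quantum cohomology of the variety of complete flags in $\mathbb{C}^{2^a}$ is generically semisimple in every odd characteristic, although its rank is $(2^a)!$.

We deduce the theorem from two general results. The first (Theorem \ref{thmgeneric}) says that the local factors at a geometric generic value of the quantum parameters all have the same dimension $m(G/B)$, which is a power of $p$. It comes from Peterson's isomorphism with the homology of the loop group \cite{LS}. The second compares this number with the base and the fiber of a projection $G/B\to G/P$.

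\medskip
\noindent\textbf{Theorem \ref{thmdiv}.} {\itshape Let $P\supset B$ be a parabolic subgroup, and let $x$ be a point of $QH^*(G/P;\kk)$ at which the quantum parameters are nonzero. Then $m(G/B)$ divides $m(P/B)\cdot\mult(x)$.}
\medskip

\noindent Thus we never need $G/P$ to have semisimple quantum cohomology: one point of multiplicity prime to $p$ is enough. This matters in type $C$, where we use a variety $G/P$ whose quantum cohomology is not semisimple even over $\mathbb{C}$.

The idea of filtering $QH^*(G/B)$ so that the associated graded algebra is built from $QH^*(P/B)$ and $QH^*(G/P)$ is due to Leung and Li \cite{LL1,Li}. We need a one-parameter version over $\ZZ$, which we prove in full. Our results concern general values of the quantum parameters. They do not decide semisimplicity at a prescribed value, such as $q_1=\dots=q_n=1$, when $p$ is not excluded.

In section 2, we fix notation and prove the two general theorems. In section 3, we obtain the classification and give some consequences, including an obstruction to semisimplicity for partial flag varieties.

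\section{A degeneration of $QH^*(G/B)$ and its consequences}

Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$. All flag varieties are complex varieties, and $\kk$ is only the field of coefficients.

\subsection{Preliminaries}
Let $\Delta=\{\alpha_1,\dots,\alpha_n\}$ be the simple roots, $R^+$ the positive roots, $2\rho$ their sum, and $Q^\vee$ the coroot lattice. A parabolic subgroup $P\supset B$ corresponds to a subset $\Delta_P\subset\Delta$. We write $R_P^+$, $2\rho_P$, $Q_P^\vee$ and $W_P$ for the corresponding objects of its Levi subgroup $L$. Let $W^P$ be the set of minimal representatives of $W/W_P$. Every $w\in W$ factors uniquely as $w=w^Pw_P$ with $w^P\in W^P$ and $w_P\in W_P$. For $\alpha\in R^+$, put $\sgn_\alpha(w)=1$ if $w(\alpha)$ is negative, and $\sgn_\alpha(w)=0$ otherwise.

For $w\in W^P$, the Schubert variety $X_w=\overline{BwP/P}$ has dimension $\ell(w)$, and the opposite Schubert variety $X^w=\overline{B^-wP/P}$ has codimension $\ell(w)$. Let $\sigma^w$ be the class of $X^w$. The quantum product is
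\[
\sigma^u\star\sigma^v=\sum_{w\in W^P,\ d\in Q^\vee/Q_P^\vee}N_{u,v}^{w,d}\,\sigma^wq_d .
\]
Here $N_{u,v}^{w,d}$ is the number of maps $f:\PP^1\to G/P$ of degree $d$ that send $0,1,\infty$ into general translates of $X^u,X^v,X_w$ respectively \cite[Lemma 14]{FP}. The product is graded by $\deg\sigma^w=\ell(w)$ and $\deg q_d=\langle2\rho-2\rho_P,d\rangle$. We denote by $A(G/P)$ the ring $QH^*(G/P;\kk)$ with the quantum parameters inverted. It is free of rank $|W^P|$ over the group algebra $\Lambda_P:=\kk[Q^\vee/Q_P^\vee]$. We write $\Lambda:=\Lambda_B$.

The variety $P/B$ is the product of the complete flag varieties of the simple factors of $L$. Its ring $A(P/B)$ is the tensor product of theirs, and is free over $\kk[Q_P^\vee]$.

We recall four known results, all of which hold with integer coefficients.

\begin{prop}[{\cite[Theorem 1.1]{LL2}; see also \cite{HL}}]\label{propLL}
If $N_{u,v}^{w,\lambda}\neq0$ for $G/B$, then for every simple root $\alpha$ we have
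\[
\sgn_\alpha(w)+\langle\alpha,\lambda\rangle\le\sgn_\alpha(u)+\sgn_\alpha(v).
\]
\end{prop}

\begin{prop}[Peterson--Woodward comparison formula \cite{Woodward}]\label{propPW}
Every $d\in Q^\vee/Q_P^\vee$ has a unique lifting $\hat d\in Q^\vee$ with $\langle\alpha,\hat d\rangle\in\{0,-1\}$ for all $\alpha\in R_P^+$. Let $\omega_d\in W_P$ be the element determined by
\begin{equation}\label{eqomega}
\sgn_\alpha(\omega_d)+\langle\alpha,\hat d\rangle=0\qquad\text{for all }\alpha\in R_P^+ .
\end{equation}
For $u,v,w\in W^P$, the coefficient $N_{u,v}^{w,d}$ for $G/P$ equals the coefficient $N_{u,v}^{w\omega_d,\hat d}$ for $G/B$.
\end{prop}

\noindent Explicitly, $\omega_d=w_{0,P}w_{0,P'}$, where $\Delta_{P'}=\{\alpha\in\Delta_P\mid\langle\alpha,\hat d\rangle=0\}$ and $w_{0,P}$ denotes the longest element of $W_P$.

Suppose that $\alpha_i$ has coefficient one in the highest root, and let $P_i$ be the associated maximal parabolic subgroup. We call $w_{0,G}w_{0,P_i}$ a \emph{Seidel element}, and we regard the identity as a Seidel element too. These elements form a subgroup of $W$ isomorphic to the center $Z(G)$.

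\begin{prop}[Seidel formula \cite{Belkale,CMPaff}]\label{propSeidel}
Let $v$ be a Seidel element and $w\in W$. In $QH^*(G/B)$ we have $\sigma^v\star\sigma^w=q_\mu\sigma^{vw}$ for some $\mu\in Q^\vee$.
\end{prop}

The homology of the based loop space $\Omega G$ is a connected commutative Hopf algebra. It is concentrated in even degrees, and is free of finite rank in each degree \cite{Bott}.

\begin{prop}[Peterson isomorphism \cite{LS}]\label{propPeterson}
The ring $A(G/B)$ is isomorphic to a localization of $H_*(\Omega G;\kk)$.
\end{prop}

\subsection{Main results}

\begin{defn}
Let $A$ be a commutative algebra that is finite and free over a domain $D$. A \emph{geometric fiber} of $A$ is an algebra $A\otimes_DK$, where $D\to K$ is a homomorphism to an algebraically closed field. It is \emph{generic} if $D\to K$ is injective. A \emph{point} $x$ of $A$ is a maximal ideal of a geometric fiber. Its \emph{multiplicity} $\mult(x)$ is the $K$-dimension of the corresponding local factor.
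\end{defn}

Multiplicities do not change when $K$ is enlarged. A geometric fiber is semisimple exactly when its trace form is nondegenerate. Hence $QH^*(G/B;\kk)$ is generically semisimple if and only if all points of a generic geometric fiber have multiplicity one.

\begin{thm}\label{thmgeneric}
All points of a generic geometric fiber of $A(G/B)$ have the same multiplicity $m(G/B)$, and this number is a power of $p$. If $m(G/B)=1$, then $H^*(G;\ZZ)$ has no $p$-torsion.
\end{thm}

We define $m(P/B)$ as the product of these numbers over the simple factors of $L$. It is the multiplicity of every point of a generic geometric fiber of $A(P/B)$.

\begin{thm}\label{thmdiv}
For every parabolic subgroup $P\supset B$ and every point $x$ of $A(G/P)$, the number $m(G/B)$ divides $m(P/B)\cdot\mult(x)$.
\end{thm}

\begin{cor}\label{corinduction}
Suppose that $m(P/B)=1$ and that $A(G/P)$ has a point of multiplicity prime to $p$. Then $m(G/B)=1$. Such a point exists whenever $p\nmid|W^P|$.
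\end{cor}

\begin{proof}
The first statement follows from the two theorems. For the second, note that the multiplicities in a geometric fiber add up to $|W^P|$.
\end{proof}

\subsection{The degeneration along $G/B\to G/P$}
Fix $P$, and let $\pi:G/B\to G/P$ be the projection. For $u,v,w\in W$ and $\lambda\in Q^\vee$, put
\[
\epsilon_{u,v}^{w,\lambda}:=\ell(w^P)+\langle2\rho-2\rho_P,\lambda\rangle-\ell(u^P)-\ell(v^P).
\]
We also put
\[
F:=A(P/B)\otimes_{\kk[Q_P^\vee]}\Lambda,\qquad \tau_d:=\sigma^{\omega_d}q_{\hat d}\in F\quad(d\in Q^\vee/Q_P^\vee).
\]

\begin{prop}\label{propdeg}
\leavevmode
\begin{enumerate}
\item If $N_{u,v}^{w,\lambda}\ne0$, then $\epsilon_{u,v}^{w,\lambda}\geq0$. The free $\Lambda[t]$-module $\mathcal{A}$ with basis $\{e_w\}_{w\in W}$ is a commutative associative algebra under
\[
e_ue_v=\sum_{w,\lambda}N_{u,v}^{w,\lambda}\,t^{\epsilon_{u,v}^{w,\lambda}}q_\lambda e_w .
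\]
Its generic geometric fibers are generic geometric fibers of $A(G/B)$.
\item The assignment $q_d\mapsto\tau_d$ defines a homomorphism $\Lambda_P\to F$ of $\kk$-algebras.
\item There is an isomorphism of $\Lambda$-algebras $\mathcal{A}/t\mathcal{A}\cong A(G/P)\otimes_{\Lambda_P}F$.
\end{enumerate}
\end{prop}

We first record a criterion for recognizing the liftings in Proposition \ref{propPW}.

\begin{lemma}\label{lemmalift}
Let $w\in W$ and $\lambda\in Q^\vee$, and let $d$ be the class of $\lambda$ modulo $Q_P^\vee$. Suppose that $\sgn_\alpha(w)+\langle\alpha,\lambda\rangle\le0$ for all $\alpha\in\Delta_P$, and that $\ell(w_P)+\langle2\rho_P,\lambda\rangle=0$. Then $\lambda=\hat d$ and $w_P=\omega_d$.
\end{lemma}

\begin{proof}
For $\alpha\in R_P^+$, put $a(\alpha)=\sgn_\alpha(w)+\langle\alpha,\lambda\rangle$, and note that $\sgn_\alpha(w)=\sgn_\alpha(w_P)$. If $\alpha$ is not simple, write $\alpha=\beta+\gamma$ with $\beta,\gamma\in R_P^+$. When $w(\alpha)$ is negative, so is one of $w(\beta)$ and $w(\gamma)$. Thus $a(\alpha)\le a(\beta)+a(\gamma)$, and induction on the height gives $a(\alpha)\le0$ on $R_P^+$. The sum of all the $a(\alpha)$ is $\ell(w_P)+\langle2\rho_P,\lambda\rangle=0$. Hence they all vanish, which is the assertion.
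\end{proof}

\begin{proof}[Proof of Proposition \ref{propdeg}]
(1) Suppose that $N_{u,v}^{w,\lambda}\neq0$, and let $d$ be the class of $\lambda$ modulo $Q_P^\vee$. The space of maps $\PP^1\to G/P$ of degree $d$ is smooth of pure dimension $\dim G/P+\deg q_d$. Let $M$ be the locus of those maps that send $0,1,\infty$ into general translates of $X^{u^P},X^{v^P},X_{w^P}\subset G/P$. By Kleiman's transversality theorem, $M$ is empty or has pure dimension $\epsilon_{u,v}^{w,\lambda}$. It contains $\pi\circ f$ for every map $f$ counted by $N_{u,v}^{w,\lambda}$. Therefore $\epsilon_{u,v}^{w,\lambda}\ge0$.

The algebra $\mathcal{A}[t^{-1}]$ is the base change of $A(G/B)$ along the injective homomorphism
\[
\Lambda\to\Lambda[t^{\pm1}],\qquad q_\lambda\mapsto t^{\langle2\rho-2\rho_P,\lambda\rangle}q_\lambda,
\]
with $\sigma^w$ corresponding to $t^{\ell(w^P)}e_w$. This gives the remaining statements in (1).

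(2) On each simple factor of $L$, the restriction of $-\hat d$ is zero or a minuscule coweight. So $\omega_d$ is a product of Seidel elements of these factors. By Proposition \ref{propSeidel}, we have $\tau_d\tau_{d'}=\sigma^vq_\nu$ for some $v\in W_P$ and some $\nu\in Q^\vee$ of class $d+d'$. Proposition \ref{propLL} for $P/B$, together with \eqref{eqomega}, gives $\sgn_\alpha(v)+\langle\alpha,\nu\rangle\le0$ for $\alpha\in\Delta_P$.

Now grade $F$ by $\deg(\sigma^vq_\nu)=\ell(v)+\langle2\rho_P,\nu\rangle$. Summing \eqref{eqomega} over $R_P^+$ shows that $\tau_d$ and $\tau_{d'}$ have degree zero, and so does their product. Lemma \ref{lemmalift} gives $\tau_d\tau_{d'}=\tau_{d+d'}$. Since $\tau_0=1$, this proves (2).

(3) We compute the products in $\mathcal{A}/t\mathcal{A}$ in two steps.

\medskip
\noindent\textbf{Claim A:} {\itshape Let $u,w\in W$ and $v\in W_P$, and suppose $\epsilon_{u,v}^{w,\lambda}=0$. Then $N_{u,v}^{w,\lambda}=0$ unless $\lambda\in Q_P^\vee$ and $w^P=u^P$. In that case, $N_{u,v}^{w,\lambda}$ equals the coefficient $N_{u_P,v}^{w_P,\lambda}$ for $P/B$.}
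\medskip

Suppose that $N_{u,v}^{w,\lambda}\ne0$. The locus $M$ above is then finite and nonempty. Since $v^P=1$, there is no condition at $1\in\PP^1$, so $M$ is stable under the automorphisms of $\PP^1$ that fix $0$ and $\infty$. Hence $M$ consists of constant maps, and $\lambda\in Q_P^\vee$. Moreover $\ell(u^P)=\ell(w^P)$, and general translates of $X^{u^P}$ and $X_{w^P}$ meet. This forces $u^P=w^P$.

Now assume that $\lambda\in Q_P^\vee$ and $u^P=w^P=:y$, and choose a representative of $y$ in $G$. We may count maps through $X^u$, $gX^v$ and $X_w$, with $g\in G$ general. Every such map lies in a fiber of $\pi$. Since $\pi(X^u)\cap\pi(X_w)$ is the single point $yP/P$, this fiber is $yP/B$. Identify it with $P/B$ by left multiplication. As $y(R_P^+)\subset R^+$, the orbits of $B$ and of $B^-$ cut out on it the orbits of $B\cap L$ and of $B^-\cap L$ respectively. So $X^u$ and $X_w$ cut out the Schubert varieties $X^{u_P}$ and $X_{w_P}$ of $P/B$.

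For general $g$, write $g^{-1}y=ab$, with $a$ in the unipotent radical of the opposite parabolic subgroup and $b$ general in $P$. Since $a$ preserves $X^v$, the variety $gX^v$ cuts out the translate by $b^{-1}$ of the Schubert variety $X^v$ of $P/B$. Hence the two coefficients count the same maps. This proves Claim A.

\medskip
\noindent\textbf{Claim B:} {\itshape For $u,v\in W^P$, the following holds in $\mathcal{A}/t\mathcal{A}$:}
\[
e_ue_v=\sum_{w\in W^P,\ d\in Q^\vee/Q_P^\vee}N_{u,v}^{w,d}\,q_{\hat d}\,e_{w\omega_d}.
\]

Let $z\in W$ and $\lambda\in Q^\vee$ satisfy $N_{u,v}^{z,\lambda}\ne0$. Then $\ell(z)+\langle2\rho,\lambda\rangle=\ell(u)+\ell(v)$, so that
\[
\epsilon_{u,v}^{z,\lambda}=-\ell(z_P)-\langle2\rho_P,\lambda\rangle .
\]
Proposition \ref{propLL} gives $\sgn_\alpha(z)+\langle\alpha,\lambda\rangle\le0$ for $\alpha\in\Delta_P$. By Lemma \ref{lemmalift} and \eqref{eqomega}, the exponent $\epsilon_{u,v}^{z,\lambda}$ vanishes exactly when $(z_P,\lambda)=(\omega_d,\hat d)$ for some $d$. Claim B now follows from Proposition \ref{propPW}.

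Claim A with $u\in W_P$ shows that the elements $e_v$, $v\in W_P$, span a $\Lambda$-subalgebra of $\mathcal{A}/t\mathcal{A}$ isomorphic to $F$. Claim A with $u\in W^P$ shows that $e_ue_v=e_{uv}$ for all $v\in W_P$. Thus $\{e_u\}_{u\in W^P}$ is an $F$-basis of $\mathcal{A}/t\mathcal{A}$. By Claim B, its multiplication table is that of $A(G/P)$ with $q_d$ replaced by $\tau_d$. This proves (3).
\end{proof}

\subsection{Proof of theorems}

\subsubsection{A specialization lemma}

\begin{lemma}\label{lemmaspec}
Let $A$ be finite and free over a domain $D$. If all points of its generic geometric fibers have multiplicity $m$, then every point of $A$ has multiplicity divisible by $m$.
\end{lemma}

\begin{proof}
Let $\mathfrak{p}$ be a prime ideal of $D$, and let $K$ be an algebraic closure of the fraction field of $D$. Choose a valuation ring $\mathcal{O}$ of $K$ dominating $D_{\mathfrak{p}}$. It is Henselian, with algebraically closed residue field. Hence $A\otimes_D\mathcal{O}$ is a product of local rings, each free over $\mathcal{O}$, and their ranks are the multiplicities of the points over $\mathfrak{p}$. Tensoring with $K$ shows that each rank is a sum of copies of $m$.
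\end{proof}

\subsubsection{Proof of Theorem \ref{thmgeneric}}
Let $H=H_*(\Omega G;\kk)$. By Borel's structure theorem for Hopf algebras \cite[Theorem 7.11]{MM}, there is an isomorphism of graded algebras
\[
H\cong\kk[y_i\mid i\in I]\otimes N,\qquad N=\bigotimes_{j\in J}\kk[z_j]/(z_j^{p^{a_j}}).
\]
The nilradical of $H$ is prime, and the localization of $H$ at it is $E=\kk(y_i\mid i\in I)\otimes N$.

Let $K$ be the fraction field of $\Lambda$. The algebra $A(G/B)\otimes_\Lambda K$ is nonzero and Artinian, and by Proposition \ref{propPeterson} it is a localization of $H$. It therefore has only one prime ideal, and it equals $E$. Consequently the length $\dim_\kk N$ of $E$ is finite, and so is a power of $p$. The residue field $E_0=\kk(y_i\mid i\in I)$ is a finite extension of $K$, which gives $|I|=n$.

The ring $E$ has a filtration by ideals with $\dim_\kk N$ successive quotients isomorphic to $E_0$. Thus every local factor of $E\otimes_K\overline K$ has dimension
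\[
m(G/B)=\dim_\kk N\cdot[E_0:K]_{\mathrm{insep}},
\]
which is a power of $p$.

If $m(G/B)=1$, then $H$ is a polynomial ring in $n$ variables, and $\operatorname{Tor}^H(\kk,\kk)$ has dimension $2^n$. The spectral sequence $\operatorname{Tor}^H(\kk,\kk)\Rightarrow H_*(G;\kk)$ of \cite{RS} gives
\[
\dim H_*(G;\kk)\le2^n=\dim H_*(G;\mathbb{Q}).
\]
By the universal coefficient theorem, $H^*(G;\ZZ)$ has no $p$-torsion. \qed

\subsubsection{Proof of Theorem \ref{thmdiv}}
Take an algebraically closed field $K$ large enough that $x$ and a point $a$ of a generic geometric fiber of $A(P/B)$ are both defined over $K$. They lie over characters
\[
\chi:Q^\vee/Q_P^\vee\to K^\times\qquad\text{and}\qquad\psi:Q_P^\vee\to K^\times
\]
respectively. Let $F_a$ be the local factor at $a$, so that $\dim_KF_a=m(P/B)$.

Extend $\psi$ to a character $\tilde\psi$ of $Q^\vee$. This makes $F_a$ a local factor of the fiber of $F$ over $\tilde\psi$. By Proposition \ref{propdeg} (2), the residues of the elements $\tau_d$ in $F_a$ form a character of $Q^\vee/Q_P^\vee$. Multiplying $\tilde\psi$ by a character of $Q^\vee/Q_P^\vee$ multiplies this residue character by the same factor. So we may choose $\tilde\psi$ for which the residue character is $\chi$.

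By Proposition \ref{propdeg} (3), the fiber of $\mathcal{A}$ over $t=0$ and $\tilde\psi$ has $A(G/P)\otimes_{\Lambda_P}F_a$ as a direct factor. This algebra is free over $F_a$, and its reduction modulo the maximal ideal of $F_a$ is the fiber of $A(G/P)$ over $\chi$. Its local factor corresponding to $x$ is therefore free of rank $\mult(x)$ over $F_a$. We have found a point of $\mathcal{A}$ of multiplicity $m(P/B)\cdot\mult(x)$. By Proposition \ref{propdeg} (1) and Lemma \ref{lemmaspec}, this number is divisible by $m(G/B)$. \qed

\section{Application: semisimplicity of $QH^*(G/B;\kk)$}

\subsection{The classification}
We say that a prime $p$ is \emph{excluded} for $G$ if $p=2$, or $p$ divides $|Z(G)|$, or $H^*(G;\ZZ)$ has $p$-torsion. By \cite{Borel61}, odd torsion occurs exactly for $p=3$ in types $F_4,E_6,E_7,E_8$ and for $p=5$ in type $E_8$. This gives the table in the introduction.

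\begin{thm}\label{thmmain}
The ring $QH^*(G/B;\kk)$ is generically semisimple if and only if $p$ is not excluded for $G$. If $p$ is excluded, then every point of $QH^*(G/B;\kk)$ has multiplicity divisible by $p$.
\end{thm}

\noindent Equivalently, the excluded primes are exactly the primes that divide all coefficients of $\delta_G$.

\begin{example}
Let $p=3$. This prime is excluded for $SL_3$ but not for $SL_4$. The projection $SL_4/B\to\PP^3$ has fiber $SL_3/B$, so it cannot be used in Corollary \ref{corinduction}. The projection to $Gr(2,4)$ has fiber $\PP^1\times\PP^1$, and it does give $m(SL_4/B)=1$.
\end{example}

\subsection{Proof of the classification}

\subsubsection{Excluded primes}

\begin{lemma}\label{lemmacenter}
If $Z(G)$ has an element of order $p^a$, then $p^a$ divides $m(G/B)$.
\end{lemma}

\begin{proof}
Let $v$ be a Seidel element of order $p^a$, and put $S=\sigma^v$. By Proposition \ref{propSeidel}, $S^{p^a}$ is a monomial $q_\mu$. Moreover, the elements $S^j\star\sigma^w$ form a $\Lambda$-basis of $A(G/B)$, where $0\le j<p^a$ and $w$ runs over representatives of $\langle v\rangle\backslash W$. Hence a geometric fiber over $K$ is a free module over an algebra $K[S]/(S^{p^a}-c)$, which is local of dimension $p^a$. Each local factor of the fiber is a direct summand of this free module, and so is free as well.
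\end{proof}

Suppose that $p$ is excluded. We show that $m(G/B)>1$. If $H^*(G;\ZZ)$ has $p$-torsion, this is part of Theorem \ref{thmgeneric}. If $p$ divides $|Z(G)|$, it follows from Lemma \ref{lemmacenter}.

If $p=2$, consider the derivation $\partial$ of $A(G/B)$ that multiplies a homogeneous element by its degree. Each $q_i$ has degree $2$, so $\partial$ is $\Lambda$-linear and acts on every geometric fiber. This action is nonzero, because $\partial\sigma^{s}=\sigma^{s}$ for a simple reflection $s$. A product of copies of a field $K$ has no nonzero $K$-linear derivation. So again $m(G/B)>1$.

In all three cases $p$ divides $m(G/B)$, by Theorem \ref{thmgeneric}. Lemma \ref{lemmaspec}, applied over $\kk[q_1,\dots,q_n]$, gives the last statement of Theorem \ref{thmmain}.

\subsubsection{Points of multiplicity prime to $p$}
Assume that $p$ is odd. Each variety in this subsection has a single quantum parameter $q$, and we look for a suitable point over $q=1$. We denote the Schubert divisor class by $h$.

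\medskip
\noindent\textbf{Claim C:} {\itshape If $p\nmid r$, then $A(Gr(s,r))$ has a point of multiplicity one.}

\begin{proof}
By \cite{ST}, the ring $QH^*(Gr(s,r))$ is generated over $\ZZ[q]$ by the coefficients of two monic polynomials $f(x)$ and $g(x)$, of degrees $s$ and $r-s$, subject to $f(x)g(x)=x^r\pm q$. Since $x^r\pm1$ has distinct roots in $\kk$, the fiber over $q=1$ has $\binom rs$ points. This number is also its dimension.
\end{proof}

\noindent\textbf{Claim D:} {\itshape If $X$ is a smooth quadric of dimension $d\ge3$, then $A(X)$ has a point of multiplicity one or two.}

\begin{proof}
By the quantum Chevalley formula \cite{FW}, the only products of $h$ with a Schubert class that involve $q$ are
\[
h\star[\mathrm{line}]=[\mathrm{pt}]+q\qquad\text{and}\qquad h\star[\mathrm{pt}]=qh.
\]
Consider the weighted directed graph of the operator $h\,\star$ in the Schubert basis. Every cycle has length $d$, passes through $h$, and uses one of the two quantum edges. Since $X$ has degree $2$, the cycles through each quantum edge have total weight $2q$. The characteristic polynomial is therefore $T^{e}(T^d-4q)$, where $e=1$ for odd $d$ and $e=2$ for even $d$. As $p$ is odd, the points over $q=1$ at which $h$ vanishes have total multiplicity $e$.
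\end{proof}

\noindent\textbf{Claim E:} {\itshape If $p\mid n$, then the ring $A(IG(2,2n))$ of the symplectic Grassmannian of isotropic planes has a point of multiplicity prime to $p$.}

\begin{proof}
Let $z_1,z_2$ be the Chern roots of the dual tautological bundle. Put $c_1=z_1+z_2$, $c_2=z_1z_2$, and
\[
H_j=\sum_{i=0}^jz_1^{2i}z_2^{2j-2i}\in\ZZ[c_1,c_2].
\]
The integral presentation of \cite[Theorem 1.2]{BKT}, written in the generators $c_1,c_2$ (compare \cite{CMPS}), is
\[
QH^*(IG(2,2n))=\ZZ[c_1,c_2,q]/(H_{n-1},\ H_n+qc_1).
\]
Write $n=p^an'$ with $p\nmid n'$. We use $c_1$ and $\eta=(z_1-z_2)^2=c_1^2-4c_2$ as coordinates over $\kk$. In characteristic $p$ we have
\[
H_{n-1}=\frac{\big(z_1^{2n'}-z_2^{2n'}\big)^{p^a}}{z_1^2-z_2^2}=(c_1^2\eta)^{(p^a-1)/2}\,H_{n'-1}^{\,p^a}.
\]
On the line $\eta=0$, put $z=c_1/2$. Then $H_j$ restricts to $(j+1)z^{2j}$, and the second relation at $q=1$ restricts to $z^{2n}+2z$. Choose $z$ with $z^{2n-1}=-2$. This is a simple root, because $p\nmid2n-1$.

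At the resulting point of the plane, $\eta$ and $H_n+c_1$ are local coordinates, while $c_1$ and $H_{n'-1}$ are units. The local factor is thus $\kk[\eta]/(\eta^{(p^a-1)/2})$. Its dimension $(p^a-1)/2$ is positive and prime to $p$.
\end{proof}

\noindent\textbf{Claim F:} {\itshape Let $G$ be of type $E_7$, let $L$ be of type $E_6$, and let $p=7$. Then $A(G/P)$ has a point of multiplicity at most three.}

\begin{proof}
Here $\dim G/P=27$, $\deg q=18$ and $|W^P|=56$. Neither $G$ nor $L$ has $7$-torsion. By \cite{Borel53,Borel61}, the rings $H^*(BL;\kk)$ and $H^*(BG;\kk)$ are therefore polynomial, the latter with generators $f_j$ of complex degrees $j=2,6,8,10,12,14,18$. Furthermore, with $\mathfrak{t}=Q^\vee\otimes\kk$, we have
\[
H^*(G/P;\kk)=H^*(BL;\kk)/(f_2,\dots,f_{18}),\qquad H^*(G/B;\kk)=\kk[\mathfrak{t}]/(f_2,\dots,f_{18}).
\]
The quantum ring is presented by deforming the classical relations \cite[Proposition 11]{FP}. For degree reasons there is $c\in\kk$ such that
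\[
QH^*(G/P;\kk)=H^*(BL;\kk)[q]/(f_2,\dots,f_{14},\ f_{18}-cq).
\]
If $c$ were zero, every homogeneous element of degree not divisible by $18$ would be nilpotent. But the point class has degree $27$ and satisfies $[\mathrm{pt}]\star[\mathrm{pt}]=q^3$, by the Seidel formula for $G/P$ \cite{CMPaff}. So $c\ne0$.

The six homogeneous $W$-invariant polynomials $f_2,\dots,f_{14}$ have a common zero $\xi\neq0$ in the seven-dimensional space $\mathfrak{t}$. Since $H^*(G/B;\kk)$ is finite-dimensional, $f_{18}(\xi)\ne0$. We rescale $\xi$ so that $f_{18}(\xi)=c$. The class $h$ restricts on $\mathfrak{t}$ to a minuscule weight, whose $W$-orbit generates the weight lattice. After replacing $\xi$ by a $W$-translate, we may therefore assume $h(\xi)\neq0$. Evaluation at $\xi$ gives a point over $q=1$ at which $h$ does not vanish.

The group of $18$-th roots of unity in $\kk$ acts on this fiber through the grading. The orbit of our point has $18$ elements, since $h$ has degree one. They all have the same multiplicity, which is thus at most $\lfloor56/18\rfloor=3$.
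\end{proof}

\subsubsection{Primes that are not excluded}
Suppose that $p$ is not excluded for $G$. We prove $m(G/B)=1$ by induction on the rank, choosing a maximal parabolic subgroup $P$ as follows. Here $A_0$ denotes the empty root system, $B_1=C_1=A_1$, $C_2=B_2$ and $D_3=A_3$.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
type of $G$ & type of $L$ & $G/P$ & point given by\\ \hline\hline
$A_{r-1}$, $p\nmid r-1$ & $A_{r-2}$ & $\PP^{r-1}$ & Claim C\\ \hline
$A_{r-1}$, $p\mid r-1$ & $A_1\times A_{r-3}$ & $Gr(2,r)$ & Claim C\\ \hline
$B_n$, $n\ge2$ & $B_{n-1}$ & quadric & Claim D\\ \hline
$C_n$, $n\geq3$, $p\nmid n$ & $C_{n-1}$ & $\PP^{2n-1}$ & $p\nmid2n$\\ \hline
$C_n$, $n\geq3$, $p\mid n$ & $A_1\times C_{n-2}$ & $IG(2,2n)$ & Claim E\\ \hline
$D_n$, $n\ge4$ & $D_{n-1}$ & quadric & Claim D\\ \hline
$G_2$ & $A_1$ & quadric & Claim D\\ \hline
$F_4$ & $B_3$ & $|W^P|=24$ & $p\nmid24$\\ \hline
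$E_6$ & $D_5$ & $|W^P|=27$ & $p\nmid27$\\ \hline
$E_7$, $p\ne7$ & $E_6$ & $|W^P|=56$ & $p\nmid56$\\ \hline
$E_7$, $p=7$ & $E_6$ & $|W^P|=56$ & Claim F\\ \hline
$E_8$ & $E_7$ & $|W^P|=240$ & $p\nmid240$\\ \hline
\end{tabular}
\end{center}

In each row, $p$ is not excluded for any simple factor of $L$. In the second row, this holds because $p$ is odd and $r-2\equiv-1\pmod p$. So $m(P/B)=1$ by the induction hypothesis; in rank one, $P/B$ is a point and there is nothing to check. The last column provides a point of $A(G/P)$ of multiplicity prime to $p$. Corollary \ref{corinduction} now gives $m(G/B)=1$. This completes the proof of Theorem \ref{thmmain}. \qed

\subsection{Some consequences}
In type $A$ and odd characteristic, we also obtain the exact multiplicity.

\begin{cor}
Let $p$ be odd, and let $p^a$ be the largest power of $p$ dividing $r$. Then $m(SL_r/B)=p^a$.
\end{cor}

\begin{proof}
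The case $a=0$ is part of Theorem \ref{thmmain}, so let $a>0$. Lemma \ref{lemmacenter} shows that $p^a$ divides $m(SL_r/B)$. On the other hand, $m(SL_{r-1}/B)=1$, and the points of $A(\PP^{r-1})$ have multiplicity $p^a$. By Theorem \ref{thmdiv}, $m(SL_r/B)$ divides $p^a$.
\end{proof}

Theorem \ref{thmdiv} can also be read in the other direction. Together with Theorem \ref{thmmain}, it gives an obstruction for partial flag varieties.

\begin{cor}
Suppose that $p$ is excluded for $G$ but not for the type of any simple factor of $L$. Then every point of $A(G/P)$ has multiplicity divisible by $p$. In particular, no geometric fiber of $A(G/P)$ has a field as a direct factor.
\end{cor}

\noindent This applies, for example, to the Cayley plane in characteristic $3$, and to the adjoint variety of $E_8$ in characteristic $5$.

Finally, we state the classification with the coefficients used in symplectic topology. Let $\mathcal{N}$ be the Novikov field of series $\sum_jc_jT^{\gamma_j}$, where $c_j\in\kk$, $\gamma_j\in\mathbb{R}$ and $\gamma_j\to+\infty$.

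\begin{cor}
Equip $G/B$ with a K\"ahler form whose periods $a_1,\dots,a_n$ on the Schubert curves are linearly independent over $\mathbb{Q}$. Then $QH^*(G/B;\mathcal{N})$ is a product of fields if and only if $p$ is not excluded for $G$.
\end{cor}

\begin{proof}
This algebra is the base change of $A(G/B)$ along the homomorphism $\Lambda\to\mathcal{N}$, $q_i\mapsto T^{a_i}$, which is injective. The field $\mathcal{N}$ is perfect. So the algebra is a product of fields if and only if it is geometrically reduced, that is, if and only if $m(G/B)=1$. The statement follows from Theorem \ref{thmmain}.
\end{proof}

\end{document}
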